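# Actions and Field Strengths for 5D Supermultiplets of Arbitrary Superspin in 4D, 𝒩 = 1 Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearized 5D supergravity can be written in 4D, 𝒩 = 1 superspace, where its spectrum can be read off from superfield strengths. This paper extends that description from superspin 3/2 to every superspin Y, integer or half-integer. For each Y we give a local gauge-invariant action with finitely many superfields. We prove that its solutions modulo gauge transformations form exactly the massless 5D multiplet of superspin Y. Dimensional reduction then gives a gauge-invariant off-shell action for every massive 4D, 𝒩 = 1 multiplet, with a smooth massless limit. For integer Y only chiral superfields are needed.

## 1 Introduction

Higher-dimensional gauge theories were written in 4D, 𝒩 = 1 superspace in [1, 2], and linearized 5D supergravity followed in [3]. Gates, Linch and Phillips [4] then constructed the field strengths of that model. They showed, without leaving superspace, that it propagates just the 5D supergravity multiplet, which has superspin Y = 3/2. They also noted a connection with massive 4D multiplets, whose superfield actions for general superspin were unknown. A nonlinear extension of [3] was later developed in [5].

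For higher spins, the closest results use harmonic superspace. Buchbinder, Kuzenko and Samsonov [6] constructed the massless 5D multiplets of half-integer Y. Zaigraev [7, 8] reduced them to massive 4D, 𝒩 = 2 BPS multiplets. These works do not give an 𝒩 = 1 superfield form or treat the integer series.

Massive 𝒩 = 1 multiplets of all superspins are known in components, with on-shell supersymmetry [9]. Superfield actions are known for Y ≤ 3/2 [10] and, without gauge invariance, for all half-integer Y [11]. A gauge-invariant off-shell formulation for arbitrary superspin is stated to be an open problem in [7, 8]. For integer Y ≥ 2 we know of no earlier massive superfield action of any kind.

The aim of this paper is to treat all Y in both dimensions. We prove two statements.

**(A)** For every Y, the 5D action (2.11) (integer Y) or (2.17) (half-integer Y) has a gauge-invariant field strength $\mathcal W$ with 2Y symmetric Dirac indices. At every real momentum P ≠ 0, this field strength maps the solutions modulo gauge transformations one-to-one onto the solutions of

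$$
\bar D_{\dot\alpha}\mathcal W=0,\qquad -\tfrac14\bar D^2\mathcal W^c=\partial_5\mathcal W,\qquad \gamma^A\partial_A\mathcal W=0. \tag{1.1}
$$

Here c is charge conjugation, and the last equation is absent for Y = 0. The states have positive norm and spins (Y+½) ⊕ 2(Y) ⊕ (Y−½). For integer Y this content is doubled, as it is for the hypermultiplet.

**(B)** For every Y and m > 0, reduction gives a real, gauge-invariant 4D superfield action that propagates exactly one multiplet of mass m and superspin Y. The action is polynomial in m, and the number of states is unchanged at m = 0.

We first multiply a low-spin multiplet by a Fronsdal field [12], using the auxiliary field familiar from the BRST triplet [13]. Products of a vector superfield with a gauge vector appear in [14], and general products of gauge theories in [15]. The on-shell 5D products are discussed in [16]. For half-integer Y the product contains one multiplet too many. We cancel it against a tower of compensators, by a field-theory analogue of gluing lattices along an isotropic subgroup [17]. The spinor superfields that do this generalize the gravitino superfield of [3, 5].

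Section 2 proves (A), starting from super-Maxwell theory, and Section 3 proves (B). We use the 4D conventions of [18], with $A=(a,5)$ and $\Box=\Box_4+\partial_5^2$. We abbreviate

$$
\Delta=-\tfrac14D^2,\qquad \bar\Delta=-\tfrac14\bar D^2,\qquad \Pi=-\tfrac18D^\alpha\bar D^2D_\alpha=\Box_4-\Delta\bar\Delta-\bar\Delta\Delta .
$$

The D-algebra needed is

$$
\begin{gathered}
\{D_\alpha,\bar D_{\dot\alpha}\}=-2i\partial_{\alpha\dot\alpha},\qquad [\bar\Delta,D_\alpha]=-i\partial_{\alpha\dot\alpha}\bar D^{\dot\alpha},\qquad [\Delta,\bar D^{\dot\alpha}]=-i\partial^{\dot\alpha\alpha}D_\alpha,\\
D_\alpha D^\beta\psi_\beta=2\Delta\psi_\alpha,\qquad \bar D^{\dot\alpha}\bar D_{\dot\beta}\rho^{\dot\beta}=2\bar\Delta\rho^{\dot\alpha},\qquad \bar\Delta\Delta\bar\Delta=\Box_4\bar\Delta .
\end{gathered}\tag{1.2}
$$

Dirac spinors are columns $\Psi=(\psi_\alpha,\rho^{\dot\alpha})$. We take

$$
\gamma^a=\begin{pmatrix}0&\sigma^a\\ \tilde\sigma^a&0\end{pmatrix},\qquad \gamma^5=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \{\gamma^A,\gamma^B\}=-2\eta^{AB},
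$$

and write $\hat v=\gamma^Av_A$. The γ-matrices commute with the conjugation $\Psi^c=(-\bar\rho_\alpha,\bar\psi^{\dot\alpha})$, which acts on each index of a multispinor. They are self-adjoint for the product $\Psi\cdot\Psi'=\psi^\alpha\psi'_\alpha-\rho_{\dot\alpha}\rho'^{\dot\alpha}$.

## 2 Superfield Dynamics and Field Strengths

For each theory we give the action and its identities, and then solve the equations of motion on plane waves. A superfield and its conjugate have independent amplitudes, so every operator becomes a finite matrix polynomial in P. "The cone" means the real momenta with $P^2=0$ and $P\ne0$.

A gauge transformation is a null vector of the kinetic matrix that is polynomial in P. Every such vector belongs to a transformation with a superfield parameter, because an unconstrained superfield is generated freely by the supercharges acting on $\theta^2\bar\theta^2$.

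We will use one consequence of Cramer's rule, which we call the *extension rule*. Suppose a polynomial matrix has constant rank near $P_0$, either in momentum space or along the cone. Then any null vector at $P_0$ extends to a polynomial vector that is null on the same neighborhood.

### 2.1 Super-Maxwell Theory and the Hypermultiplet

Both theories have actions $\frac12\langle\phi,K\phi\rangle$ [1, 2]. The pairing is $\int d^5x\,d^4\theta\,VV'$ on real superfields and $\int d^5x\,d^2\theta\,\Phi\Phi'+\text{c.c.}$ on chiral ones.

For super-Maxwell theory $\phi=(V,\Phi)$, and the gauge parameter Λ is chiral. The field strengths are $W_\alpha=\bar\Delta D_\alpha V$ and $F=\Phi+\bar\Phi-\partial_5V$. With $C=(C_V,C_\Phi)$ of the same type as φ, define

$$
\begin{aligned}
K\phi&=(\partial_5F-\Pi V,\ \bar\Delta F), & R\Lambda&=(\Lambda+\bar\Lambda,\ \partial_5\Lambda),\\
NC&=(-C_V,\ \bar\Delta\bar C_\Phi), & f\phi&=\bar\Delta\Delta V+\partial_5\Phi .
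\end{aligned}\tag{2.1}
$$

For the hypermultiplet $\phi=(\Phi_1,\Phi_2)$ is a pair of chiral superfields. There is no gauge parameter, so $R=f=0$, and

$$
(K\phi)_i=\bar\Delta\bar\Phi_i+\epsilon_{ij}\partial_5\Phi_j,\qquad (NC)_i=\bar\Delta\bar C_i-\epsilon_{ij}\partial_5C_j . \tag{2.2}
$$

In both cases K and N are symmetric.

**Propagator Identities:**

$$
\begin{gathered}
KR=0,\qquad NK+Rf=\Box,\qquad KN+f^TR^T=\Box,\\
fR=\Box,\qquad fNC=-\bar\Delta\,\overline{R^TC}.
\end{gathered}\tag{2.3}
$$

These follow by substitution, using $R^TC=\bar\Delta C_V-\partial_5C_\Phi$. For example, (2.1) gives $NK\phi=(\Pi V-\partial_5F,\ \bar\Delta\Delta F)=\Box\phi-Rf\phi$.

For super-Maxwell theory we also need the 5D gaugino $w\phi$ and three further operators:

$$
\begin{aligned}
w\phi&=(W_\alpha,\ \bar D^{\dot\alpha}F), & eC&=-i(D_\alpha C_\Phi,\ \bar D^{\dot\alpha}C_V),\\
n\Psi&=2i\bar\Delta(\partial_5\Psi-\Delta\Psi^c), & \kappa\Psi&=(2\bar\Delta\psi_\alpha,\ \bar D^{\dot\alpha}D^\alpha\bar\rho_\alpha).
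\end{aligned}\tag{2.4}
$$

Anticommuting spinor superfields are paired by $(\Psi,\Psi')=\int d^5x\,d^4\theta\,\Psi\cdot\Psi'+\text{c.c.}$ The operator κ is symmetric, and n commutes with the γ-matrices.

**Dynamical Identities:**

$$
wR=0,\qquad \hat\partial w=eK,\qquad wNw^T=\hat\partial n+\Box\kappa . \tag{2.5}
$$

The first is gauge invariance. The two halves of the second follow from

$$
\partial_5W_\alpha=-\bar\Delta D_\alpha F=-D_\alpha\bar\Delta F+i\partial_{\alpha\dot\alpha}\bar D^{\dot\alpha}F,\qquad \partial^{\dot\alpha\alpha}W_\alpha=i\bar D^{\dot\alpha}\Pi V .
$$

For the third, set $\mathcal A=D^\alpha\bar\Delta\psi_\alpha+\text{c.c.}$ and $\mathcal B=\bar D_{\dot\alpha}\rho^{\dot\alpha}+\text{c.c.}$ Integration by parts gives $w^T\Psi=(\partial_5\mathcal B-\mathcal A,\ \bar\Delta\mathcal B)$. Hence

$$
wNw^T\Psi=\Big(\bar\Delta D_\alpha(\mathcal A-\partial_5\mathcal B),\ \ \bar D^{\dot\alpha}(\Box\mathcal B-\Pi\mathcal B-\partial_5\mathcal A)\Big).
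$$

From (1.2),

$$
\begin{aligned}
\bar\Delta D_\alpha\mathcal A&=2\Box_4\bar\Delta\psi_\alpha-2i\partial_{\alpha\dot\alpha}\bar\Delta\Delta\bar\psi^{\dot\alpha}, &
\bar\Delta D_\alpha\mathcal B&=2\bar\Delta\Delta\bar\rho_\alpha-2i\partial_{\alpha\dot\alpha}\bar\Delta\rho^{\dot\alpha},\\
\bar D^{\dot\alpha}\mathcal A&=2\bar\Delta\Delta\bar\psi^{\dot\alpha}-2i\partial^{\dot\alpha\alpha}\bar\Delta\psi_\alpha, &
\bar D^{\dot\alpha}\Pi\mathcal B&=2\Box_4\bar\Delta\rho^{\dot\alpha}-2i\partial^{\dot\alpha\alpha}\bar\Delta\Delta\bar\rho_\alpha,\\
\bar D^{\dot\alpha}\mathcal B&=2\bar\Delta\rho^{\dot\alpha}+\bar D^{\dot\alpha}D^\alpha\bar\rho_\alpha .
\end{aligned}
$$

Inserting these and $\Box_4=\Box-\partial_5^2$ gives the third identity. Transposing the first two and using (2.3), we also have

$$
KNw^T=\Box w^T,\qquad w^T\hat\partial=-Ke^T. \tag{2.6}
$$

We now go on shell. For P on the cone, let $\mathbb S=\ker\hat P=\operatorname{im}\hat P$, which has dimension two. Let $\mathfrak h$ be the space of pairs $(h,h^c)$, with h chiral and $h^c$ antichiral, obeying

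$$
\bar\Delta h^c=\partial_5h,\qquad \Delta h=-\partial_5h^c . \tag{2.7}
$$

For $P_5\ne0$, h is arbitrary, so $\mathfrak h$ is the massive 4D multiplet of superspin 0. For $P_5=0$, it consists of an on-shell massless chiral superfield and an antichiral one. In both cases $\dim\mathfrak h=4$.

The operator n acts on the pair $(\Psi,\Psi^c)$ without touching the spinor index. It maps into $\mathfrak h$, because $\bar\Delta(n\Psi)^c=\partial_5n\Psi-2i\Box\bar\Delta\Psi$. For $P_5\neq0$ it is onto, through the term $\partial_5\bar\Delta\Psi$. For $P_5=0$ it is onto because $\bar\Delta\Delta$ and $\Delta\bar\Delta$ have nonzero images in the two irreducible halves of $\mathfrak h$.

Let $H=\ker K/\operatorname{im}R$. The map R is injective for $P\neq0$. We claim that

$$
H=\mathfrak h\oplus\mathfrak h\quad\text{(hypermultiplet)},\qquad w:\ H\xrightarrow{\ \simeq\ }\mathfrak h\otimes\mathbb S\quad\text{(super-Maxwell)}. \tag{2.8}
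$$

The first statement is (2.2) with $h_i=\Phi_i$ and $h_i^c=\epsilon_{ij}\bar\Phi_j$. For the second we check three things.

- If $K\phi=0$, then $w\phi$ is chiral and obeys the Dirac equation by (2.5). It obeys (2.7) because $\bar\Delta D_\alpha F=-\partial_5W_\alpha$ and $\bar\Delta\bar W^{\dot\alpha}=\bar D^{\dot\alpha}\Pi V$.
- The map is onto. On the cone, $Nw^T\Psi$ is a solution by (2.6), and its gaugino is $\hat\partial n\Psi$.
- The map is injective. If $w\phi$ and its conjugate vanish, then $F=0$, since $P_a\neq0$. Also $W_\alpha=\bar W_{\dot\alpha}=0$ gives $V=\Lambda+\bar\Lambda$ as usual, and then $F=0$ gives $\Phi=\partial_5\Lambda$.

### 2.2 Integer Superspin

We encode symmetric tensors as polynomials in a vector $u^A$. The pairings are extended so that $u^A$ is the transpose of $\partial/\partial u_A$. Define

$$
l^+=u\cdot\partial,\qquad l=\partial\cdot\partial_u,\qquad T=\partial_u^2,\qquad \mathcal D=l-\tfrac12l^+T,\qquad \mu=1-\tfrac14u^2T . \tag{2.9}
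$$

Let φ be double-traceless and ε traceless. The commutators $[l,l^+]=\Box$ and $[T,l^+]=2l$ give

$$
T\mathcal D\phi=0,\qquad \mathcal Dl^+\varepsilon=\Box\varepsilon,\qquad \langle l^+\varepsilon,\mu\phi\rangle=-\langle\varepsilon,\mathcal D\phi\rangle . \tag{2.10}
$$

On double-traceless polynomials of degree k, μ has eigenvalues 1 and ½ − k, so it is invertible.

Take either theory of Section 2.1. Introduce the following fields:

- φ, double-traceless of degree k;
- C, of the same superfield type as φ, traceless of degree k − 1;
- for super-Maxwell theory only, a chiral Σ, traceless of degree k − 1.

The action is

$$
\boxed{\,S_k=\tfrac12\langle\phi,\mu K\phi\rangle+\langle C,\mathcal D\phi-R\Sigma\rangle-\tfrac12\langle C,NC\rangle\,} \tag{2.11}
$$

It is invariant under

$$
\delta\phi=l^+\varepsilon+R\lambda,\qquad \delta C=K\varepsilon,\qquad \delta\Sigma=f\varepsilon+\mathcal D\lambda , \tag{2.12}
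$$

where ε is traceless of degree k − 1 and λ is double-traceless of degree k. Indeed, the terms $\langle K\varepsilon,\mathcal D\phi\rangle$ cancel by (2.10). What remains is $\langle C,(\Box-Rf-NK)\varepsilon\rangle=0$.

Writing $X=(\phi,C,\Sigma)$, the equations of motion are $E(X)=0$, where

$$
E_1=K\phi-l^+C,\qquad E_2=\mathcal D\phi-R\Sigma-NC,\qquad E_3=R^TC. \tag{2.13}
$$

Let δX be (2.12) with $\varepsilon=NC$ and $\lambda=f\phi$. Then (2.3) gives the off-shell identity

$$
\Box X=\delta X+\mathbf N E(X),\qquad \mathbf NE=(NE_1,\ f^TE_3,\ 2\bar\Delta\bar E_3-fE_2). \tag{2.14}
$$

So every solution with $P^2\neq0$ is pure gauge.

On the cone, choose a null vector q with $q\cdot P\neq0$. Let $u_\perp$ be the part of u orthogonal to P and q, and call a polynomial in $u_\perp$ *transverse*. Let [k] denote the traceless transverse polynomials of degree k, which carry spin k of the little group SO(3).

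We use the standard fact about Fronsdal fields that a double-traceless solution of $\mathcal D\phi=0$ is uniquely an element of [k] plus $l^+\varepsilon$, with ε traceless. To see this, remove the trace using $Tl^+\varepsilon=2l\varepsilon$. Then $l\phi=0$, so φ depends only on $u_\perp$ and $u\cdot P$. The terms containing $u\cdot P$ are the gradient of a traceless polynomial.

Now solve (2.13) on the cone.

1. Use ε to put the tensor part of φ in a fixed complement of $\operatorname{im}l^+$. The two terms of $E_1$ then vanish separately, so $K\phi=0$ and $C=0$.
2. Use λ to put the superfield part of φ in a complement of $\operatorname{im}R$ inside $\ker K$. Identify this complement with H. The two remaining terms of $E_2$ vanish separately, so $\mathcal D\phi=0$ and $\Sigma=0$.
3. Parameters ε with values in H preserve these conditions, since $Rf\varepsilon=(\Box-NK)\varepsilon=0$. They reduce φ to $H\otimes[k]$.

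No further reduction by (2.12) is possible. The condition $\delta C=0$ forces $K\varepsilon=0$, and then δφ is a gradient modulo $\operatorname{im}R$. Therefore

$$
\{\text{solutions}\}/(2.12)=H\otimes[k]. \tag{2.15}
$$

The parameters that act trivially are $(\varepsilon,\lambda)=(R\nu,-l^+\nu)$, because R and $l^+$ are injective. So the full solution space has constant dimension along the cone.

To build field strengths, take a commuting Dirac spinor z and set

$$
\zeta^A=z\cdot\gamma^A\hat\partial z,\qquad\text{so that}\qquad \zeta\cdot\partial=0,\qquad \hat\zeta z=0 . \tag{2.16}
$$

The first relation follows from $z\cdot z=0$. The second holds because cubics in z form the irreducible **20** of the 5D Lorentz group, which does not occur in **5** ⊗ **4** = **16** ⊕ **4**.

On the cone, $\zeta_\perp$ depends on z only modulo $\mathbb S$, because $\hat P$ is self-adjoint and anticommutes with the transverse γ-matrices. On $\mathbb C^4/\mathbb S$, the map $z\mapsto\zeta_\perp$ is the usual spinor parametrization of null three-vectors. Thus the substitution $u\to\zeta$ maps [k] isomorphically onto $\mathrm{Sym}^{2k}\mathbb S$. This is the solution space of the Dirac equation for a symmetric multispinor [19].

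For integer Y, take (2.11) for the hypermultiplet with k = Y, and define

$$
\mathcal W_i(z)=\Phi_i(u=\zeta),\qquad \mathcal W^c_i=\epsilon_{ij}(\mathcal W_j)^c .
$$

This is invariant under (2.12) by (2.16). It is invariant under any other gauge transformation as well. Off the cone such a transformation has the form (2.12), so the variation of $\mathcal W$ is a polynomial that vanishes for $P^2\ne0$, and hence identically. By (2.8) and (2.15), $\mathcal W$ identifies the solutions modulo gauge transformations with the solutions of (1.1).

### 2.3 Half-Integer Superspin

For super-Maxwell theory, (2.15) equals $\mathfrak h\otimes\mathbb S\otimes[k]$. It contains the two superspins $k\pm\frac12$. To isolate $Y=s+\frac12$, we take all levels $k=0,\dots,s$ with alternating signs and cancel the unwanted multiplets in pairs.

Let $\Gamma=\gamma\cdot\partial_u$, and call a spinor-valued polynomial γ-traceless if Γ annihilates it. Every spinor-valued polynomial is uniquely a γ-traceless one plus an element of $\operatorname{im}\hat u$. We denote the first part by $[\ \cdot\ ]_0$. The algebra we need is

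$$
\begin{gathered}
\Gamma^2=-T,\qquad \{\Gamma,\hat u\}=-5-2\,u\cdot\partial_u,\qquad \{\Gamma,\hat\partial\}=-2l,\\
\{\hat u,\hat\partial\}=-2l^+,\qquad [l,\hat u]=[\Gamma,l^+]=\hat\partial .
\end{gathered}
$$

Introduce γ-traceless, otherwise unconstrained, anticommuting Dirac superfields $\Psi_k$ and $\chi_k$. The field $\Psi_k$ has degree k − 1, for $1\le k\le s$, and $\chi_k$ has degree k − 2, for $2\le k\le s$. Fields outside these ranges are zero. Set

$$
J_k=\hat u\Psi_k+c_{k+1}\Psi_{k+1},\qquad G_k=w\phi_k+\kappa J_k,\qquad c_k=\sqrt{2k+1}.
$$

With $S_k$ the super-Maxwell version of (2.11), the action is

$$
\boxed{\,S=\sum_{k=0}^s(-1)^{s-k}\Big[S_k+(J_k,w\phi_k)-(\Psi_k,\,eC_k+l^+\chi_k)+\tfrac12(J_k,\kappa J_k)\Big]\,} \tag{2.17}
$$

Each $J_k$ is traceless, so the equations of motion are

$$
E_1(X_k)+w^TJ_k=0,\qquad E_2(X_k)-e^T\Psi_k=0,\qquad E_3(X_k)=0, \tag{2.18}
$$

$$
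l\Psi_k=0, \tag{2.19}
$$

$$
\big[\Gamma G_k-c_kG_{k-1}-eC_k-l^+\chi_k\big]_0=0 . \tag{2.20}
$$

For $P\neq0$ the map $\chi\mapsto[l^+\chi]_0$ is injective. Suppose $(u\cdot P)\chi=\hat u\,y$. Multiplying by $\hat u$ shows that $u\cdot P$ divides $u^2y$, and hence divides y. Then χ lies in $\operatorname{im}\hat u$, so it vanishes.

Two consequences follow. Equation (2.20) fixes $\chi_k$ in terms of the other fields. Also, the transposed map l is onto between γ-traceless polynomials, so it has constant rank.

**Gauge Identities.** A variation is a symmetry of a quadratic action precisely when it solves the equations of motion identically. The transformations (2.12) at each level remain symmetries if we add

$$
\delta\chi_k=[\Gamma w\varepsilon_k-c_kw\varepsilon_{k-1}]_0 .
$$

The reason is that $\Gamma l^+w\varepsilon-eK\varepsilon=l^+\Gamma w\varepsilon$, by (2.5).

There is also a new symmetry. Its parameters $\Omega_k$ are γ-traceless of degree k − 1 and obey $l\Omega_k=0$:

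$$
\begin{gathered}
\delta\Psi_k=\Box\Omega_k,\qquad \delta\phi_k=-Nw^TJ_k(\Omega),\qquad \delta C_k=0,\\
\delta\Sigma_k=-fe^T\Omega_k,\qquad \delta\chi_k=-2c_k\,n\Omega_{k-1}.
\end{gathered}\tag{2.21}
$$

By the extension rule, every such $\Omega_k$ at a nonzero momentum is the value of a polynomial solution of $l\Omega_k=0$.

Let us verify (2.21). The first equation of (2.18) holds by (2.6). For the second, $lJ_k(\Omega)=\hat\partial\Omega_k$ gives

$$
\mathcal D\delta\phi_k=-Nw^T\hat\partial\Omega_k=NKe^T\Omega_k=e^T\delta\Psi_k+R\,\delta\Sigma_k .
$$

For (2.20), the last identity in (2.5) gives

$$
\delta G_k=-n\hat\partial J_k(\Omega)=n\big(\hat u\hat\partial\Omega_k+2l^+\Omega_k-c_{k+1}\hat\partial\Omega_{k+1}\big). \tag{2.22}
$$

We have $\Gamma\hat\partial\Omega_k=0$, and

$$
\Gamma\hat\partial\hat u\,\Omega_k=-2l\hat u\,\Omega_k-\hat\partial\Gamma\hat u\,\Omega_k=(2k+1)\hat\partial\Omega_k .
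$$

Therefore

$$
\Gamma\delta G_k-c_k\delta G_{k-1}=(c_k^2-2k-1)\,n\hat\partial\Omega_k-2c_k\,l^+n\Omega_{k-1}-c_k\,\hat u\,n\hat\partial\Omega_{k-1}.
$$

The last term is projected out, and the second is cancelled by $\delta\chi_k$. The first vanishes for $c_k^2=2k+1$. This is the condition that fixes the coefficients in (2.17).

We now determine the spectrum in four steps.

**Step 1: Momenta off the cone.** Here (2.21) removes every Ψ that obeys (2.19). Then (2.14) removes X, and (2.20) gives χ = 0. All solutions are pure gauge.

**Step 2: Solutions on the cone with Ψ = 0.** Let $[k+\frac12]$ denote the γ-traceless transverse polynomials of degree k with values in $\mathbb S$. They carry spin $k+\frac12$. By (2.8) and (2.15), a solution of (2.18) modulo (2.12) is specified by

$$
w\phi_k=a_k+\hat u_\perp b_k,\qquad a_k\in\mathfrak h\otimes[k+\tfrac12],\qquad b_k\in\mathfrak h\otimes[k-\tfrac12],
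$$

with $b_0=0$ and $C_k=\Sigma_k=0$. Equation (2.20) can be solved for $\chi_k$ exactly when

$$
\Gamma w\phi_k-c_kw\phi_{k-1}\in\operatorname{im}\hat u+\operatorname{im}l^+ .
$$

Three facts evaluate this condition.

- In three dimensions, $\Gamma\hat u_\perp b_k=-(2k+1)b_k$.
- Since $\hat Pb=0$, we have $\hat u_\perp b=\hat ub-(u\cdot P)\,\hat qb/(q\cdot P)$, which lies in $\operatorname{im}\hat u+\operatorname{im}l^+$.
- No nonzero element of $[k-\frac12]$ lies in that sum. Restricting to transverse u and projecting onto $\mathbb S$ along $\ker\hat q$ would express it as $\hat u_\perp y$. This contradicts the uniqueness of the γ-trace decomposition in three dimensions.

The condition is therefore

$$
c_kb_k=-a_{k-1},\qquad k=1,\dots,s. \tag{2.23}
$$

The $a_k$ are free. In particular, the space of solutions with Ψ = 0 has constant dimension along the cone.

On the cone, (2.21) preserves Ψ = 0. Take $\Omega_k$ transverse and set $\omega_k=n\hat\partial\Omega_k$. This is an arbitrary element of $\mathfrak h\otimes[k-\frac12]$, because n maps onto $\mathfrak h$ and $\hat P\hat q$ is invertible on $\mathbb S$. By (2.22),

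$$
\delta b_k=\omega_k,\qquad \delta a_{k-1}=-c_k\omega_k .
$$

This removes every pair in (2.23). Only $a_s\in\mathfrak h\otimes[s+\frac12]$ remains.

**Step 3: Removal of Ψ on the cone.** Let $(X_0,\Psi_0,\chi_0)$ be any solution at a point $P_0$ of the cone. We construct a gauge transformation whose Ψ-component at $P_0$ is $\Psi_0$. Write $\mathbf E(X,\Psi)$ for the left sides of (2.18), taken over all levels.

Equations (2.18) and (2.19) form the block of the kinetic matrix with rows X, χ and columns X, Ψ. The kernel of its transpose is the space of solutions with Ψ = 0 at momentum −P. By Step 2, this block has constant rank along the cone.

Apply the extension rule to l, to obtain a polynomial basis for the solutions of (2.19) near $P_0$. Expand Ψ in this basis, and apply the rule again to $\mathbf E$ along the cone. The result is a pair of polynomials $X(P)$, $\Psi(P)$ with these properties:

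- their values at $P_0$ are $X_0$ and $\Psi_0$;
- $l\Psi=0$ identically;
- $\mathbf E(X,\Psi)=0$ on the cone near $P_0$.

A polynomial that vanishes on an open piece of the cone is divisible by $P^2$. Hence $\mathbf E(X,\Psi)=\Box Z$ for some polynomial Z.

Off the cone, (2.21) shows that the Ψ-terms in $\mathbf E$ lie in the image of E. So Z lies in that image as well, and (2.14) gives $E(\mathbf NZ)=\Box Z$. As a relation between polynomials, this holds for all P. Thus $(X-\mathbf NZ,\ \Psi)$ solves (2.18) and (2.19) identically.

Off the cone this pair is generated by (2.12) and (2.21), as in Step 1. So (2.20) holds there for some χ. The injective map $\chi\mapsto[l^+\chi]_0$ has a rational left inverse that is regular at $P_0$. Hence χ is a rational function of P, also regular at $P_0$.

Multiply all fields by the denominator of χ, normalized to 1 at $P_0$. The result is a polynomial solution of all the equations, that is, a gauge transformation. Its Ψ-component at $P_0$ is $\Psi_0$. Every solution is therefore gauge equivalent to one of those in Step 2.

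**Step 4: The field strength.** Define

$$
\mathcal W(z)=z\cdot G_s(u=\zeta). \tag{2.24}
$$

By (2.16), this operation annihilates $\operatorname{im}l^+$ and $\operatorname{im}\hat u$. So $\mathcal W$ is invariant under (2.12). It is invariant under (2.21) by (2.22), since $\Omega_{s+1}=0$. By Step 1 and the polynomial argument of Section 2.2, it is invariant under every gauge transformation.

On the surviving solutions, $\mathcal W=z\cdot a_s(\zeta)$. The map $y\mapsto z\cdot y(\zeta)$ is the projection of $\mathbb S\otimes[s]$ onto its highest spin. It therefore takes $[s+\frac12]$ isomorphically onto $\mathrm{Sym}^{2s+1}\mathbb S$. No nonzero $a_s$ can be gauged away, and $\mathcal W$ ranges over all solutions of (1.1).

It remains to interpret (1.1), for both series. The independent components are

$$
\mathcal W|,\qquad \mathcal W^c|,\qquad \xi=(D_\alpha\mathcal W,\ \bar D^{\dot\alpha}\mathcal W^c)| .
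$$

Applying $D_\alpha$ and $\bar D^{\dot\alpha}$ to (2.7) and using (1.2) gives $\hat\partial\xi=0$ on the new spinor index. The two equations (2.7) also imply $\Box\mathcal W=0$. These are the component equations of a hypermultiplet with 2Y spectator indices, each obeying the Dirac equation. They are 5D Lorentz covariant and admit the eight supersymmetries of the hypermultiplet. The lowest components carry spin Y, and ξ carries spins $Y\pm\frac12$.

In our representatives, only the top field φ is nonzero, and its polarization is transverse and traceless. The conserved norm therefore comes only from $\frac12\langle\phi,K\phi\rangle$. It is the positive norm of the hypermultiplet or vector multiplet, multiplied by a Euclidean norm on polarizations. This completes the proof of (A).

For Y = 3/2, $\mathcal W$ splits into $\mathcal W_{\alpha\beta\gamma}$, $\mathcal W_{\alpha\beta\dot\gamma}$, $\mathcal W_{\alpha\dot\beta\dot\gamma}$ and $\mathcal W_{\dot\alpha\dot\beta\dot\gamma}$. Their lowest components are the twenty components of the gravitino curl listed in [4], so we recover the spectrum found there. Moreover, setting $\phi_0=\sqrt3\,\phi_0'$ gives the relative coefficient −3 between the two Maxwell terms. The same coefficient appears in the harmonic supergravity action of [6].

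## 3 Massive Multiplets in Four Dimensions

A Fourier mode of a real 5D field is complex, so it would give two massive multiplets. To obtain one, we reduce using a reflection symmetry. For a single Fronsdal field, reduction gives the gauge-invariant massive theory of [20].

For half-integer Y, reflect $x^5$ and $u^5$, and combine this with the following signs.

- At level k, multiply $V$, $C_V$ and Σ by $(-1)^{s-k}$.
- Multiply Φ and $C_\Phi$ by $-(-1)^{s-k}$.
- Multiply $\Psi_k$ and $\chi_k$ by $-(-1)^{s-k}\operatorname{diag}(1,-1)$.

The reflection combined with $\operatorname{diag}(1,-1)$ anticommutes with $\hat u$, Γ and $\hat\partial$. It follows term by term that (2.17) is invariant.

Now take even components proportional to $\cos mx^5$ and odd components proportional to $\sin mx^5$, and average over $x^5$. This gives a real 4D superfield action that is polynomial in m. Its kinetic matrix is the 5D one at $P_5=m$, after the odd amplitudes are multiplied by −i.

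The analysis of Section 2.3 therefore applies unchanged. The gauge transformations descend to four dimensions, and the physical states are $\mathfrak h\otimes[Y]$ at $p^2=-m^2$. The group SO(3) is now the massive little group, and $\mathfrak h$ has superspin 0. This is exactly one multiplet of superspin Y.

For integer Y, the hypermultiplet at $P_5=m$ splits into two Wess–Zumino models, on which $\epsilon_{ij}\partial_5=\pm m$. We keep one of them:

$$
K\Phi=\bar\Delta\bar\Phi-m\Phi,\qquad NC=\bar\Delta\bar C+mC,\qquad NK=\Box_4-m^2 .
$$

Write $v=u^5$, and let ϖ be the reflection $v\to-v$. The reduced tensor operators are

$$
l^+=u^a\partial_a-m\,v\,\varpi,\qquad l=\partial^a\frac{\partial}{\partial u^a}+m\,\varpi\,\partial_v,\qquad T=\frac{\partial^2}{\partial u^a\partial u_a}+\partial_v^2 . \tag{3.1}
$$

They are those of (2.9) at $P_5=m$, after the same change of phases. They obey $[l,l^+]=\Box_4-m^2$ and $[T,l^+]=2l$.

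Let Φ be chiral and double-traceless of degree Y in $(u^a,v)$. Let C be chiral and traceless of degree Y − 1. With a dot denoting the pairing of polynomials, (2.11) becomes

$$
\boxed{\begin{aligned}S={}&\int d^4x\,d^4\theta\,\big(\bar\Phi\cdot\mu\Phi-\bar C\cdot C\big)\\&+\Big[\int d^4x\,d^2\theta\,\Big(C\cdot\mathcal D\Phi-\frac m2\,\Phi\cdot\mu\Phi-\frac m2\,C\cdot C\Big)+\text{c.c.}\Big]\end{aligned}} \tag{3.2}
$$

Its gauge transformations are

$$
\delta\Phi=l^+\varepsilon,\qquad \delta C=\bar\Delta\bar\varepsilon-m\varepsilon ,
$$

with ε chiral and traceless. The derivation of (2.15) applies with H the four-dimensional solution space of the Wess–Zumino model. It gives $H\otimes[Y]$, which is one multiplet of mass m and superspin Y.

The case Y = 1 can be checked directly. Gauge away the coefficient of v. The equations become

$$
K\Phi_a=\partial_aC,\qquad \partial^a\Phi_a=NC .
$$

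The divergence of the first gives $(\Box_4-m^2)C=\Box_4C$, so C = 0. What remains is a transverse chiral vector obeying the Wess–Zumino equation, which has superspin 1.

Section 2 includes $P_5=0$, so it also covers m = 0 in both series. The states are then the helicities $(0,0,\pm\frac12)$ multiplied by the helicities $-Y,\dots,Y$. There are 4(2Y + 1) of them, the same number as for m > 0. This completes the proof of (B).

## 4 Conclusions

We have given actions and field strengths in 4D, 𝒩 = 1 superspace for the massless 5D multiplets of every superspin. The spectrum has been determined at every nonzero momentum, including the Kaluza–Klein zero modes. The on-shell result of [4] is the case Y = 3/2. Reduction supplies the gauge-invariant massive 𝒩 = 1 actions asked for in [7, 8], including those of integer superspin.

The results have the following limits.

(a) The theories are free and the background is flat.

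(b) Four supersymmetries are manifest off shell. The other four, and full 5D Lorentz invariance, are established on shell.

(c) For half-integer Y we do not claim that the field content is minimal. At Y = 3/2 it differs from that of [3], and we have shown only that the spectra agree.

(d) For half-integer Y, the transformations (2.12) and (2.21) account for all gauge freedom off the cone. The additional generators needed on the cone are constructed in Step 3, but we have not put them in closed covariant form.

A closed form for those generators would be a useful starting point for studying interactions and AdS backgrounds.
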